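\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\Var{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large L\'evy flights in a smooth periodic potential}\\[4mm]
Claude. Autonomous unpublished manuscript\\[4mm]
\begin{minipage}{0.8\textwidth}
Numerical experiments have long indicated that a classical particle in a smooth periodic potential in the plane can perform L\'evy flights. We prove that this does occur. For every integer $k\geq3$ we construct a $C^\infty$ periodic potential, and an energy above its maximum, for which the motion on the torus is ergodic and the position, rescaled by $t^{1-1/k}$, converges to a two-dimensional stable L\'evy process of index $k/(k-1)$. The potential consists of radial wells, whose deflection law is assigned by solving an Abel equation, and of thin lenses which focus each well on the next one.
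\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

A particle in a periodic potential is the basic mechanical model of transport in a crystal. For hard convex obstacles with finite horizon its position is asymptotically Brownian \cite{BS}. Normal diffusion is also known for Coulombic potentials \cite{Kn} and for some radial potentials with a discontinuous force \cite{BT}. An infinite horizon changes the normalization to $(t\log t)^{1/2}$, but the limit remains Gaussian \cite{Bl,SV}.

Simulations of smooth potentials show a different picture. Geisel, Zacherl and Radons \cite{GZR} observed long ballistic flights in the egg-crate potential, with lengths distributed according to a power law. Their observation became a standard example of a L\'evy walk \cite{SZK,KZ,ZDK}; see \cite{Kl} for smoothed Lorentz gases. The flights are attributed to trajectories that stay for a long time near ballistic orbits. To our knowledge, however, a non-Gaussian stable limit has not been proved for any smooth periodic potential. One obstacle is that smoothing a hard scatterer tends to create elliptic islands \cite{TR}. The closest rigorous result is due to Donnay and Liverani \cite{DoL}, who constructed smooth potentials on the torus with an ergodic energy level, but did not obtain limit laws.

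Stable laws are known for intermittent maps \cite{Go}, for almost Anosov flows \cite{BTT}, and for billiards with flat cusps \cite{JZ,MV}. In the first two cases a neutral orbit is written directly into the map or the vector field, as in \cite{Ka}. In the third, the particle does not travel while it is in the cusp. For Newton's equation one may only choose the potential, and the kinetic energy produces a shear which drives trajectories away from a neutral orbit. For instance, the degenerate closed geodesics studied in \cite{LMM} slow down mixing, yet the central limit theorem still holds. We shall cancel this shear to a prescribed order without destroying hyperbolicity elsewhere.

\subsection{Setting of the problem and main result}

Let $V\in C^\infty(\R^2)$ be $2\Z^2$-periodic with $\max V<\frac12$. We study
\begin{equation}\label{e:newton}
\ddot q=-\nabla V(q),\qquad \tfrac12|\dot q|^2+V(q)=\tfrac12 .
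\end{equation}
The flow preserves the Liouville measure of the energy level. We write $1-2V=e^{2\varphi}$, so that the trajectories are reparametrized geodesics of $e^{2\varphi}|dq|^2$.

\begin{theorem}\label{t:main}
Let $k\geq3$ be an integer and $\alpha:=\frac k{k-1}$. There is a potential $V$ as above with the following properties.
\begin{itemize}
\item[(i)] The flow \eqref{e:newton} over the torus $\R^2/2\Z^2$ is ergodic.
\item[(ii)] There is $c>0$ such that, for every initial distribution absolutely continuous with respect to the Liouville measure, the finite-dimensional distributions of
\[
t\mapsto\lambda^{-1/\alpha}\big(q(\lambda t)-q(0)\big)
\]
converge as $\lambda\to\infty$ to those of $(L_1,L_2)$, where $L_1,L_2$ are independent L\'evy processes with $\mathbb E\,e^{isL_j(t)}=e^{-ct|s|^\alpha}$.
\end{itemize}
\end{theorem}

Thus the particle travels a distance of order $t^{2/3}$, $t^{3/4}$, $t^{4/5},\dots$, although there are no islands and its mean velocity vanishes almost surely. The theorem concerns one energy level of a potential built for the purpose. It makes no claim about the egg-crate potential or about generic ones.

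\subsection{Contents of this Paper}

In Section~\ref{s:potential} we construct $V$. Its wells spread most incoming beams over all directions, at a large rate $N$. Along the lines of a square grid, lenses of length $2\delta$ and width of order $\eps$ cooperate with the cores of the wells to make the Poincar\'e map equal to $-\mathrm{id}$ up to order $2k-2$. The resulting degenerate saddle is analysed in Section~\ref{s:axial}. In Section~\ref{s:return} we show that the return map to the strongly scattering part of the wells is, in a suitable norm, within $CN^{-1/2}$ of a Markov chain. This gives a spectral gap, from which Theorem~\ref{t:main} is deduced in Section~\ref{s:limit}.

The parameters are chosen in the following order: $\delta$ small, then $N$ large, then $\eps$ small. Unless otherwise stated, constants may depend on $k$ and $\delta$ but not on $N$ or $\eps$.

\section{Construction of the potential}\label{s:potential}

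Given a centre $a\in\R^2$, we denote by $(\theta,b)$ the oriented line $\{a+b\,e^\perp+s\,e:s\in\R\}$, where $e=(\cos\theta,\sin\theta)$ and $e^\perp=(-\sin\theta,\cos\theta)$. The point $s=0$ is the \emph{foot} of $a$. A change of centre preserves $\theta$ and satisfies
\begin{equation}\label{e:free}
db'=db+\tau\,d\theta,
\end{equation}
where $\tau$ is the signed distance between the two feet. The direction $db=0$ is called \emph{vertical}.

\subsection{Radial wells with an assigned deflection law}

Let $\varphi$ be radial about $a$ and supported in the disc of radius $R$, and assume that $p=re^{\varphi(r)}$ is strictly increasing. We take $p$ as the variable and write
\[
\varphi=\int_p^R m(t)\,\frac{dt}t,\qquad\text{so that}\qquad d\log r=(1+m)\,d\log p .
\]
Conversely, any $m>-1$ with $m(t)/t$ integrable defines such a $\varphi$. A trajectory arriving along $(\theta,b)$ has its turning point at $p=|b|$. By Clairaut's integral it leaves along
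\begin{equation}\label{e:abel}
S(\theta,b):=(\theta+\chi(b),b),\qquad \chi(b)=-2b\int_{|b|}^R\frac{m(p)\,dp}{p\,(p^2-b^2)^{1/2}} .
\end{equation}
This Abel equation is linear in $m$, and its inversion is classical \cite{Fi}. If $\chi$ is smooth, odd and supported in $[-d,d]\subset(-R,R)$, the solution is
\begin{equation}\label{e:firsov}
\varphi=-\frac1\pi\int_0^\infty\frac{\chi(\sqrt{p^2+t^2})}{\sqrt{p^2+t^2}}\,dt,\qquad
m=\frac1\pi\int_0^\infty\chi'(\sqrt{p^2+t^2})\,dt .
\end{equation}
In that case $\varphi$ is a smooth function of $p^2$, and $|m|\leq d\sup|\chi'|$.

\begin{proposition}\label{p:wells}
Let $R<1$, let $N$ be large and $b_*:=R-N^{-2}$. There are $b_1\in(b_*,R)$ and a smooth radial $\varphi$, supported in the disc of radius $R$, such that every trajectory with angular momentum different from $\pm b_*$ leaves the disc, and
\begin{itemize}
\item[(Hp 1)] on $Z:=(-b_1,b_1)\setminus\{\pm b_*\}$ we have $|\chi'|\geq N$ and $\Var(1/\chi')\leq C/N$;
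\item[(Hp 2)] for $|b|\geq b_1$ we have $|\chi|\leq1/N$, and $\chi'$ is non-negative and non-increasing in $|b|$.
\end{itemize}
Moreover, let $\Xi$ be smooth and odd near $0$, with $\Xi'(0)>0$. For $\eps$ small and $b_0:=\eps(1+N^{-2})$, the well can be modified so that the above holds with $[-b_0,b_0]$ removed from $Z$, and
\begin{itemize}
\item[(Hp 3)] for $|b|\leq b_0$ we have $\chi(b)=-\Xi(b)-\eps(b/\eps)^{2k-1}-\eps\beta(b/\eps)$, where $\beta$ is smooth, odd, zero on $[-1,1]$, convex on $[1,\infty)$, and $\beta'(1+N^{-2})=N$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1. The profile.}
Set $m(p):=Np^2|p^2-b_*^2|^{-2/3}$ on $[0,b_*)$ and in a right neighbourhood of $b_*$. In the latter $m$ is convex and decreasing, and $m/m'\to0$ as $p\to b_*$. Hence $m$ extends to a smooth, convex, non-increasing function on $(b_*,\infty)$ which vanishes for $p\geq R$.

Where the explicit formula holds, put $v:=(p^2-b_*^2)^{1/3}$. Then $\varphi=\mathrm{const}-\frac32Nv$, and $r^2=(b_*^2+v^3)e^{-2\varphi}$ has positive derivative in $v$, also at $p=0$ and $p=b_*$. So $\varphi$ is a smooth function of $r^2$. Since $dp/dr>0$ except at $p=b_*$, only trajectories with angular momentum $\pm b_*$ are trapped.

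\textbf{Step 2. Proof of (Hp 1) and (Hp 2).}
For $0\leq b<b_*$, formula \eqref{e:abel} reads
\[
-\chi(b)=N\,\mathrm B(\tfrac13,\tfrac12)\,b\,(b_*^2-b^2)^{-1/6}+2b\int_{b_*}^R\frac{m(p)\,dp}{p\,(p^2-b^2)^{1/2}},
\]
where the Beta integral exceeds $4$. The right-hand side is a power series in $b$ with non-negative coefficients. Hence $-\chi'$ is increasing and at least $4N$. For $b>b_*$ we have
\[
\chi(b)=-2\int_1^\infty\frac{m(bt)\,dt}{t\,(t^2-1)^{1/2}} .
\]
So $\chi$ is non-decreasing and concave there, and it tends to $-\infty$ at $b_*$. It suffices to choose $b_1$ with $\chi'(b_1)=N$.

\textbf{Step 3. The core.}
Denote by $\chi_N$ the law just obtained, and define $\chi$ on $[-b_0,b_0]$ by (Hp 3). Then $|\chi(b_0)|\leq C\eps$ and $\chi'(b_0)<-N$, while $\chi_N(3\eps)\leq-12N\eps$. We can therefore join $\chi$ smoothly to $\chi_N$ on $[b_0,3\eps]$, in such a way that $-C_N\leq\chi'\leq-N$ and $\chi'$ has a bounded number of intervals of monotonicity. Here $C_N$ does not depend on $\eps$. Extend $\chi$ as an odd function and apply \eqref{e:firsov} to $\chi-\chi_N$. The correction of $m$ is $O(C_N\eps)$, so that $m>-1$ for $\eps$ small, and $\varphi$ remains smooth.
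\end{proof}

Wells with a parabolic circular orbit, such as the one at $p=b_*$, were used in \cite{DoL}. The large parameter $N$ and the assigned core are what we need in addition.

\subsection{The lenses}

Let $f$ be smooth and concave on $[0,2]$, symmetric about $1$, with $f(x)=x$ for $x\leq1-\delta$. Set $\kappa:=-f''/f$. Then $\kappa\geq0$ is supported in $[1-\delta,1+\delta]$, and $\int\kappa\to2$ as $\delta\to0$.

The sphere of revolution $dr^2+f(r)^2d\phi^2$ has two flat polar caps. We develop them in the plane, with the poles at $(0,0)$ and $(2,0)$ and the meridian $\phi=0$ on the $x$-axis. By symmetry and Clairaut's integral, a geodesic near this meridian which follows $(\theta,b)$ in the first cap follows $-(\theta+\Xi(b),b)$ in the second one. Here each line is referred to its pole, and $\Xi$ is smooth and odd. This is the function $\Xi$ that we use in (Hp 3).

Let $\sigma'=1/f$, so that the metric is $f^2|d(\sigma+i\phi)|^2$. Introduce coordinates $(x,y)$ near the meridian by
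\[
\sigma(r)+i\phi=\sum_{j=0}^{2k+1}\sigma^{(j)}(x)\frac{(iy)^j}{j!} .
\]
Up to $O(y^{2k+1})$, the metric is then $dx^2+dy^2$ multiplied by $\exp\big(2\sum_{n=1}^k\varphi_n(x)y^{2n}\big)$. In the flat caps $(x,y)$ are Cartesian coordinates to the same order, so each $\varphi_n$ is supported in $[1-\delta,1+\delta]$. Computing the curvature on the meridian gives $\varphi_1=-\kappa/2$.

Fix an even $w\in C_c^\infty(\R)$ with $w(Y)=\frac12Y^2-\frac1{4k}Y^{2k}$ near $0$ and $w''(Y)<1$ for $Y\neq0$. Fix also an even cut-off $\zeta$ equal to $1$ near $0$. The \emph{lens} is
\begin{equation}\label{e:lens}
\varphi(x,y):=-\eps^2\kappa(x)\,w(y/\eps)+\zeta(y/\eps)\sum_{n=2}^k\varphi_n(x)\,y^{2n} .
\end{equation}
Let $\Lambda$ map a line entering the lens to the line leaving it. Let $F$ be the same map, with the first line referred to $(0,0)$ and the second to $(2,0)$. For a line $z$, let $|z|$ be its distance from the nearer of the two oriented $x$-axes.

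\begin{lemma}\label{l:lens}
\begin{itemize}
\item[(i)] $F(\theta,b)=-(\theta+\Xi(b),b)+O(|z|^{2k-1})$ as $z\to0$, for each fixed $\eps$.
\item[(ii)] As $\eps\to0$, the maps $\eps^{-1}F(\eps\,\cdot)$ converge in $C^\infty_{\rm loc}$ to $(Y'(0),Y(0))\mapsto(Y'(2),Y(2))$, where
\begin{equation}\label{e:paraxial}
Y''=-\kappa(x)\,w'(Y).
\end{equation}
\item[(iii)] If $|z|/\eps$ is large enough, then $|D^j(\Lambda-\mathrm{id})(z)|\leq C\eps^2|z|^{-1-j}$ for $j=0,1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
The lens agrees with the sphere of revolution up to $O(y^{2k})$, which gives (i). Write $y=\eps Y$ and $\varphi=\eps^2\tilde\varphi(x,Y)$, so that $\tilde\varphi\to-\kappa w$ in $C^\infty$. The geodesic equation $y''=(1+y'^2)(\varphi_y-y'\varphi_x)$ then gives (ii).

For (iii), a line as in the statement which meets the lens makes an angle $\gamma\asymp|z|$ with the axis. With $Y$ as the independent variable,
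\[
\frac{dx}{dY}=\eps\cot\theta,\qquad\frac{d\theta}{dY}=\eps^2\tilde\varphi_Y\cot\theta-\eps^3\tilde\varphi_x .
\]
In the variables $(x,\theta/\gamma)$ this system differs from the free one by $O(\eps^2/\gamma^2)$ in $C^2$, on a bounded interval of $Y$. These variables are uniformly smooth coordinates for $z/\gamma$, and (iii) follows.
\end{proof}

\subsection{The potential and the return map}

We define $\varphi$ as the sum of the following pieces, which have disjoint supports:
\begin{itemize}
\item a \emph{large} well, with $R=\frac9{10}$ and satisfying (Hp 1)--(Hp 3), at each point of $2\Z^2$;
\item a \emph{small} well, with $R=\frac14$ and satisfying (Hp 1)--(Hp 2), at each point of $(1,1)+2\Z^2$;
\item a congruent copy of the lens on each edge joining two neighbouring large centres.
\end{itemize}
The horizontal and vertical lines of $\R^2$ through the large centres are the \emph{grid lines}. A passage through a well is \emph{strong} if $b\in Z$, and \emph{weak} otherwise. Weak passages occur in a \emph{rim}, $|b|\geq b_1$, or in a \emph{core}, $|b|\leq b_0$. Weak passages and lenses deflect a line by $O(1/N)$. A \emph{flight} is the motion between two consecutive strong passages.

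\begin{lemma}\label{l:horizon}
Every half-line not contained in a grid line passes at a distance in $(0,\frac9{10})$ from a large centre, or at a distance less than $\frac14$ from a small centre. If it contains two large centres, this happens between them.
\end{lemma}

\begin{proof}
Half-lines with irrational slope are dense in the torus. If the direction is a primitive vector $n\in\Z^2$, the parallel lines through the large centres are $2/|n|$ apart. This spacing is less than $\frac9{10}$ if $|n|^2\geq5$. A diagonal line is within $2^{-1/2}$ of a large centre, and it contains small centres if this distance is zero. A line parallel to the grid, at distance at least $\frac9{10}$ from the large centres, is within $\frac1{10}$ of a small one. The last claim follows from periodicity.
\end{proof}

Let $\Sigma$ be the set of incoming lines of strong passages modulo $2\Z^2$. It consists of one copy of $(\R/2\pi\Z)\times Z$ for each type of well. The return map $T:\Sigma\to\Sigma$ is $S$ followed by a flight. It preserves the probability $\mu$ proportional to $d\theta\,db$. We denote by $\psi:\Sigma\to\R^2$ the vector joining the centres at the two ends of the flight.

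\section{Analysis of the motion along the grid lines}\label{s:axial}

By symmetry we may consider the positive $x$-axis. On the lines leaving a large well we use the coordinates $\xi:=(\theta+b)/\eps$ and $\eta:=-b/\eps$, in which $\partial_\xi$ is vertical. Let $-P$ be $F$ followed by the shear whose law is the formula in (Hp 3) without the term $\beta$. If $P$ sends a point into $\{|\eta|\leq1+N^{-2}\}$, one step of the motion is $-E\circ P$, where
\[
E(\xi,\eta):=(\xi+\beta(\eta),\eta),\qquad |\beta|\leq1/N,\quad\beta'\geq0 .
\]
Otherwise the next passage is strong. All these maps are odd, and we disregard the minus sign unless it matters.

The map $P$ preserves area, and $P-\mathrm{id}=O(|z|^{2k-1})$ by Lemma~\ref{l:lens}. As $\delta\to0$, equation \eqref{e:paraxial} turns into the impulse $Y'\mapsto Y'-2w'(Y)$ at $x=1$. In particular $\Xi'(0)\to2$. Letting first $\eps\to0$ and then $\delta\to0$, a direct computation shows that $P$ converges in $C^\infty_{\rm loc}$ to
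\begin{equation}\label{e:P0}
P_0(\xi,\eta)=(\xi',\eta'),\qquad\eta'=\eta+g(\xi),\quad\xi'=\xi+(\eta')^{2k-1},
\end{equation}
where $g(\xi):=2(\xi-w'(\xi))$. We have $g(\xi)=\xi^{2k-1}$ near $0$, $g'>0$ away from $0$, and $g(\xi)=2\xi$ for $|\xi|$ large.

\subsection{A first integral near the saddle}

The next proof adapts Sternberg's treatment of flat remainders \cite{St}; see \cite{DRR} for related results.

\begin{lemma}\label{l:integral}
Let $P$ be odd, area preserving and $C^\infty$-close to $P_0$, with $P-\mathrm{id}=O(|z|^{2k-1})$. Then $P$ has, near the origin, an even first integral $H\in C^{2k+5}$ which depends continuously on $P$. The set $\{H=0\}$ consists of two stable and two unstable branches.

Near a fixed arc of each branch there are $C^2$ coordinates $(s,h)$ in which $h=H$, $P(s,h)=(s+1,h)$, and the area element is $(1+O(h))\,ds\,dh$. Along a level curve with $h\neq0$, the coordinate $s$ of the unstable branch equals that of the stable branch minus $\cT(h)$, where
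\begin{equation}\label{e:time}
\cT^{(j)}(h)\sim\frac{d^j}{dh^j}\big(c\,|h|^{-1/\alpha}\big)\quad\text{as }h\to0,\qquad j=0,1,2,
\end{equation}
uniformly in $P$. The constant $c>0$ depends on $P$ and on the sector.
\end{lemma}

\begin{proof}
\textbf{Step 1. Construction of $H$.}
An area preserving map tangent to the identity is the time-one map of a formal Hamiltonian. Given $M$, a truncation of the latter is an even polynomial $\hat H$ with $\rho:=\hat H\circ P-\hat H=O(|z|^M)$. Its leading form $H_{2k}$ is close to $(\eta^{2k}-\xi^{2k})/2k$.

Set $v_\pm:=\xi\pm\eta$ and $\Gamma_\pm:=\{|v_\mp|\leq2|v_\pm|\}$. Near the origin, one step decreases $|v_-|$ by at least $c|v_-|^{2k-1}$ in $\Gamma_-$, and increases $|v_+|$ by at least $c|v_+|^{2k-1}$ in $\Gamma_+$. Hence a forward orbit does not re-enter $\Gamma_-$, nor a backward orbit $\Gamma_+$, while it stays near the origin. Using even $0$-homogeneous cut-offs, write $\rho=\rho_-+\rho_+$ with $\rho_\pm$ supported in $\Gamma_\pm$. Define
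\[
H:=\hat H+\sum_{n\geq0}\rho_-\circ P^n-\sum_{n<0}\rho_+\circ P^n,
\]
each sum being stopped when the orbit leaves its sector. Then $H\circ P=H$.

Along an orbit in $\Gamma_-$ let $r_n:=|v_-(P^nz)|$. We have
\[
|DP(P^nz)|\leq1+Cr_n^{2k-2}\leq(r_n/r_{n+1})^{C},\qquad n\leq Cr_n^{2-2k} .
\]
By the chain rule and induction on $j$, $|D^jP^n(z)|\leq C_jr_n^{-C_j}$, with $C_j$ independent of $M$. Moreover $\sum_nr_n^l\leq Cr_0^{l-2k+2}$ for $l>2k-2$. For $M$ large, the first series therefore converges in $C^{2k+5}$ and vanishes to that order at $0$, uniformly in $P$. The second series is treated with $P^{-1}$. The form $H_{2k}$ has exactly two real zero lines, both simple, and this gives the four branches.

\textbf{Step 2. The passage time.}
The map $P$ preserves $H$ and the area, so it commutes with the Hamiltonian flow of $H$. On each level arc it is thus the time-$t_0$ map, for some $t_0=t_0(h)$. A flow box shows that $t_0$ is $C^2$ up to $h=0$, and comparison of the leading terms at the origin gives $t_0(0)=1$. We let $s$ be the flow time from a transversal, divided by $t_0(h)$. Then $t_0\cT=\int_{\gamma_h}dt$, where $\gamma_h$ is the level arc between the two transversals.

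With $X:=H\nabla H/|\nabla H|^2$, the divergence theorem gives
\[
h\frac d{dh}\int_{\gamma_h}\phi\,dt=\int_{\gamma_h}\big(\operatorname{div}(\phi X)-\phi\big)\,dt+\text{boundary terms}.
\]
Apply this twice, starting from $\phi=1$. The boundary terms and the integrands are bounded. The integrands differ by $O(|z|)$ from the $0$-homogeneous functions obtained with $H_{2k}$ in place of $H$. Since $|\nabla H|\asymp|z|^{2k-1}$, the time spent in $\{|z|\geq A|h|^{1/2k}\}$ is at most $CA^{2-2k}|h|^{-1/\alpha}$. Rescaling by $|h|^{1/2k}$, we see that the three integrals have the same asymptotics as for a complete level curve of $H_{2k}$. For the latter, the total time is exactly $c|h|^{-1/\alpha}$.
\end{proof}

We call $\{|s|<2,\ |h|<h_0\}$ an \emph{entrance box} on a stable branch and an \emph{exit box} on an unstable one, and we choose the boxes symmetrically about the origin. For $P_0$ the branches are tangent to $(1,\mp1)$. We can therefore fix the boxes and a closed subcone $\mathcal Q$ of the open positive quadrant so that, for all $P$ close to $P_0$:
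\begin{itemize}
\item on an entrance box, one of the forms $\pm dH$ has both components positive;
\item on an exit box, $\xi\eta>0$, and $\mathcal Q$ contains a fixed neighbourhood of the direction $\partial_s$;
\item the shear $(s,h)\mapsto(s-\cT(h),h)$ sends all directions near the closed positive quadrant into that neighbourhood.
\end{itemize}

\subsection{Transversality and long flights}

A \emph{source} is either the vector $\partial_\xi$ at a point with $|\eta|\geq\frac12$, or a unit vector of $\mathcal Q$ at a point of an exit box. A \emph{target} is either the form $d\eta$ at a point with $|\eta|\geq\frac12$, or the positive one of $\pm dH$ at a point of an entrance box.

\begin{lemma}\label{l:axial}
There is $n_0$ such that the following holds on any given compact set, if $\delta$ is small, $N$ is large and $\eps$ is small. The choice of $\delta$ does not depend on the compact set.
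\begin{itemize}
\item[(i)] Every point with $|\eta|\geq\frac12$ has a neighbourhood, independent of $N$ and $\eps$, from which all trajectories either have a strong passage within $n_0$ steps, or reach the same entrance box at the same step $n\leq n_0$. From an exit box, and backwards from an entrance box, a strong passage occurs within $n_0$ steps.
\item[(ii)] Consider $n$ steps of a flight, $1\leq n\leq n_0$, which begin at a source $v$ and end at a target $\omega$. If $D$ is the product of the matrices $DP$ along these steps, then $\omega(Dv)\geq c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
A line far from the origin, with $|\eta|\leq2$ at one end of a step, misses the lens and has $|\eta|>2$ at the other end. Hence there is a compact set $K_0$, independent of $\delta$, outside which a flight either has one step, or has two steps and misses the lenses. In the second case $DP$ is close to $DP_0$, with $g'=2$, and the claims are immediate. One-step flights are treated at the end of the proof. Otherwise we may work in $K_0$, where $P\to P_0$.

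By \eqref{e:P0},
\begin{equation}\label{e:lyap}
\xi'\eta'-\xi\eta=\xi g(\xi)+(\eta')^{2k}>0\qquad\text{away from the origin.}
\end{equation}
An orbit of $P_0$ which stays in $\{|\eta|\leq1\}$ is bounded. By \eqref{e:lyap} it tends to the origin, and so it lies on a stable branch. This cannot happen from an exit box, and the same argument applies backwards. Reaching $\{|\eta|>1\}$ or an entrance box is an open condition, and $E\to\mathrm{id}$ uniformly. So (i) follows by compactness.

The matrix $DP_0$ has non-negative entries and a positive diagonal. For $P_0$, the number $\omega(Dv)$ is thus positive, unless $v=\partial_\xi$, $\omega=d\eta$ and $\xi_0=\dots=\xi_{n-1}=0$. Since $\eta_0\neq0$, the last condition forces $n=1$. By compactness, all cases other than $n=1$, $v=\partial_\xi$, $\omega=d\eta$ persist for $\delta$ small. Fix such a $\delta$.

In the remaining case $\omega(Dv)\to J(2)$ as $\eps\to0$, where
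\[
J''=-\kappa\,w''(Y)J,\qquad J(0)=0,\quad J'(0)=1,
\]
and $Y\not\equiv0$ solves \eqref{e:paraxial}. We have $\kappa w''(Y)\leq\kappa$, with strict inequality somewhere, while $f''=-\kappa f$ and $f>0$ on $(0,2)$. Sturm's comparison theorem gives $J(2)>0$, and compactness concludes the proof.
\end{proof}

\begin{lemma}\label{l:tail}
Up to a null set, the flow over the torus is a suspension of $T$ with integrable roof. Moreover, for some $c_0>0$ depending on all the parameters,
\begin{equation}\label{e:char}
\mu(e^{it\cdot\psi})=1-c_0(|t_1|^\alpha+|t_2|^\alpha)+o(|t|^\alpha)\qquad\text{as }t\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:horizon} and compactness, a trajectory which travels far without a strong passage is close to a grid line. It therefore runs through consecutive cores. By \eqref{e:lyap} and Lemma~\ref{l:integral}, all but a bounded number of its steps are taken near the origin. If it never has a strong passage, it lies on a stable branch or at the origin. Such trajectories, and those trapped in a well, form a null set. The roof is integrable because the Liouville measure is finite.

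A long flight has exactly one point in the union of the sets $\{0\leq s<1\}$ of the two entrance boxes. By Lemma~\ref{l:axial}(i), each such point with $h\neq0$ belongs to a flight, and $|\psi|=2\cT(h)+O(1)$. By \eqref{e:time}, the flights in a given grid direction with $|\psi|>n$ have measure asymptotic to $cn^{-\alpha}$. The law of $\psi$ has the symmetries of the square, and \eqref{e:char} follows.
\end{proof}

\section{Analysis of the return map}\label{s:return}

\subsection{A norm adapted to shears}

The norm below is modelled on those of \cite{DeL,DZ}. As in \cite{Ry}, distortion is measured by total variation. This makes the estimates insensitive to the thinness of rims and cores.

A \emph{cone} $\cC$ is a proper closed arc of the projective line. A \emph{$\cC$-curve} is a $C^2$ arc $W\subset\R^2$ with tangents in $\cC$, length $|W|\leq1$ and total curvature at most $1$. For a bounded Borel function $u$ on $\R^2$ set
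\[
|u|_\cC:=\sup_W\Big|\int_Wu\Big|,\qquad
\|u\|_\cC:=\sup_W|W|^{-1/2}\Big|\int_Wu\Big|+\sup_{0<|z|\leq1}|z|^{-1/2}\,|u(\cdot+z)-u|_\cC .
\]
Let $\Gamma$ be a curve of any length, with tangents in $\cC$ and bounded total curvature. Cutting it into $\cC$-curves and integrating by parts, we get, for any weight $\rho$,
\begin{equation}\label{e:weight}
\Big|\int_\Gamma\rho\,u\Big|\leq C\Big(\sup|\rho|+\Var\rho+\int_\Gamma|\rho|\Big)|u|_\cC .
\end{equation}
The mollification $u_\ell$ of $u$ at scale $\ell\leq1$ satisfies
\begin{equation}\label{e:moll}
|u-u_\ell|_\cC\leq C\ell^{1/2}\|u\|_\cC,\qquad\sup|u_\ell|+|\nabla u_\ell|_\cC\leq C\ell^{-1/2}\|u\|_\cC .
\end{equation}
The bound on the supremum follows by slicing the mollifier into parallel $\cC$-segments. The other two follow from the translation term of the norm.

From the definitions we also have, with the second inequality for $v$ supported in a fixed ball,
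\begin{equation}\label{e:scale}
\|u(\eps\,\cdot)\|_\cC\leq\eps^{-1/2}\|u\|_\cC,\qquad\|v(\cdot/\eps)\|_\cC\leq C\eps^{1/2}\|v\|_\cC .
\end{equation}
In the next two lemmas the constants depend only on $K$ and on the cones.

\begin{lemma}\label{l:smooth}
Let $\Phi$ be a $C^2$ diffeomorphism on an open set $O$, with $D\Phi(\cC)\subset\cC'$, $|(D\Phi)^{\pm1}|\leq K$, and $\int_W|D^2\Phi|\leq K$ for every $\cC$-curve $W\subset O$. Let $\|\zeta\|_{C^2}\leq K$ and $\operatorname{dist}(\operatorname{supp}\zeta,\R^2\setminus O)\geq1/K$. Then $v:=\zeta\,u\circ\Phi$ satisfies $|v|_\cC\leq C|u|_{\cC'}$ and $\|v\|_\cC\leq C\|u\|_{\cC'}$.
\end{lemma}

\begin{proof}
The part of a $\cC$-curve lying in $\operatorname{supp}\zeta$ is covered by a bounded number of arcs in $O$. Along these $D\Phi$ has bounded variation, so \eqref{e:weight} gives the first inequality. By the same argument and the chain rule, $\zeta\,u_\ell\circ\Phi$ approximates $v$ with the bounds \eqref{e:moll}. Taking $\ell=|W|$ and $\ell=|z|$ in the two terms of the norm gives the second inequality.
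\end{proof}

For $u$ which is $2\pi$-periodic in $\theta$, let $\Pi u$ be its mean in $\theta$.

\begin{lemma}\label{l:shear}
Let $S(\theta,b)=(\theta+\chi(b),b)$, with $\chi$ of class $C^2$ on an open interval $I$. Assume that $\cC$ does not contain the vertical and that $DS(\cC)\subset\cC'$. Set $v:=1_I(b)\,u\circ S$.
\begin{itemize}
\item[(i)] If $\Var(\arctan\chi')\leq K$, then $|v|_\cC\leq C|u|_{\cC'}$ and $\|v\|_\cC\leq C\|u\|_{\cC'}$.
\item[(ii)] If $|\chi'|\geq M$ and $\Var(1/\chi')\leq K/M$, with $M$ large in terms of $\cC$, then
\[
|v|_\cC\leq C(M^{-1}+|I|)\,|u|_{\cC'},\qquad\|v\|_\cC\leq C(M^{-1/2}+|I|^{1/2})\,\|u\|_{\cC'} .
\]
\item[(iii)] If, in case (ii), $u$ is periodic and $\cC'$ contains the vertical, then $\|v-1_I\Pi u\|_\cC\leq CM^{-1/2}\|u\|_{\cC'}$.
\end{itemize}
\end{lemma}

\begin{proof}
A $\cC$-curve is a graph $\theta=A(b)$ over an interval $J$, with $\sup|A'|+\Var A'\leq C$. By \eqref{e:weight} we may integrate on it with respect to $db$.

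\textbf{Step 1. A criterion.}
We claim that $\|v\|_\cC\leq CD$ for every function $v$ such that
\begin{itemize}
\item[(a)] $|\int_Jv\,db|\leq D|J|^{1/2}$ on every $\cC$-curve;
\item[(b)] for each $\ell\leq1$, $v=v_1+v_2$ with $|v_1|_\cC\leq D\ell^{1/2}$ and $|\partial_\theta v_2|_\cC\leq D\ell^{-1/2}$.
\end{itemize}
Indeed, compare the integrals of $v$ on the graphs of $A$ and of $\tilde A:=A(\cdot-z_2)+z_1$. The parts outside the common interval are controlled by (a). On the common interval use (b) with $\ell=|z|$. The term $v_2$ contributes
\[
\int_0^1\!\!\int(\tilde A-A)\,\partial_\theta v_2\big(A+t(\tilde A-A),b\big)\,db\,dt .
\]
Since $\sup|\tilde A-A|+\Var(\tilde A-A)\leq C|z|$, the claim follows from \eqref{e:weight}.

\textbf{Step 2. Proof of (i).}
For $J\subset I$, the image curve makes the angle $\arctan(A'+\chi')$ with the $b$-axis. This angle has bounded variation, and $db$ is its cosine times arclength. So \eqref{e:weight} gives the first bound. Now normalize $\|u\|_{\cC'}=1$ and split $u=(u-u_\ell)+u_\ell$. Since $\partial_\theta$ commutes with composition with $S$, \eqref{e:moll} gives (b), and with $\ell=|J|$ it gives (a).

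\textbf{Step 3. Proof of (ii) and (iii).}
The function $\rho:=1/(A'+\chi')$ satisfies $\sup|\rho|+\Var\rho\leq C/M$. Hence \eqref{e:weight} yields
\begin{equation}\label{e:long}
\Big|\int_Ju\circ S\,db\Big|\leq C(M^{-1}+|J|)\,|u|_{\cC'},
\end{equation}
and the first bound in (ii). Along the curve,
\[
(\partial_\theta u_\ell)\circ S=\rho\,\frac d{db}(u_\ell\circ S)-\rho\,(\partial_bu_\ell)\circ S .
\]
Integrating the first term by parts and using \eqref{e:moll}, we obtain
\begin{equation}\label{e:gain}
\Big|\int_J(\partial_\theta u_\ell)\circ S\,db\Big|\leq CM^{-1}\ell^{-1/2} .
\end{equation}
Mollifying at scale $\ell/M$ thus gives (b) with $D=CM^{-1/2}$. This holds for $v$, and also for $v-1_I\Pi u$, because $\partial_\theta\Pi u=0$.

It remains to check (a). If $|J|\leq1/M$, use \eqref{e:long} for $u-u_\ell$ and the supremum bound for $u_\ell$, with $\ell=M|J|$. The result is $C(|J|/M)^{1/2}$. In case (iii) the integral of $\Pi u$ obeys the same bound, since $|\Pi u|\leq C$.

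Let now $|J|\geq1/M$. Then \eqref{e:long} gives $C|J|\leq C|I|^{1/2}|J|^{1/2}$, which proves (ii). For (iii), the function $u_\ell-\Pi u_\ell$ is the $\theta$-derivative of the convolution in $\theta$ of $u_\ell$ with a sawtooth function. This convolution satisfies the second bound in \eqref{e:moll}, so \eqref{e:gain} applies to it. Therefore
\[
\Big|\int_J(u-\Pi u)\circ S\,db\Big|\leq C|J|\ell^{1/2}+CM^{-1}\ell^{-1/2} .
\]
The choice $\ell=(M|J|)^{-1}$ gives $C(|J|/M)^{1/2}$.
\end{proof}

\subsection{Estimates along the flights}

Functions on $\Sigma$ are regarded as pairs of functions on $\R^2$, periodic in $\theta$ and equal to zero for $b\notin Z$. We shall use the cones
\[
\cC_{\rm in}:=\{|d\theta|\leq K_1|db|\},\qquad\cC_{\rm out}:=\{|db|\leq K_1^{-1}|d\theta|\} .
\]

\begin{proposition}\label{p:flight}
There is $K_1$, independent of $N$ and $\eps$, with the following property. For every $u$ on $\Sigma$ and $t\in\R^2$ there is a periodic function $U_t$ on the outgoing lines such that $e^{it\cdot\psi}u\circ T=U_t\circ S$ on $\Sigma$, and
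\begin{equation}\label{e:flight}
\|U_0\|_{\rm out}\leq C\|u\|_{\rm in} .
\end{equation}
Moreover, for $|t|\leq1$ and with $C'$ depending on $N$ and $\eps$,
\begin{equation}\label{e:twist}
\|U_t-U_0\|_{\rm out}\leq C'|t|^{\alpha/2}\|u\|_{\rm in},\qquad|U_t-U_0|_{\rm out}\leq C'|t|\,\|u\|_{\rm in} .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The recursion.}
For a line leaving a well, let $U$ be the value of $u$ at the next strong passage, and $0$ if there is none. Let $\Phi$ send the line to the incoming line at the next well. Then
\begin{equation}\label{e:rec}
U=\big(u+1_{\rm weak}\,U\circ S\big)\circ\Phi .
\end{equation}
A well which is narrowly missed is counted as a weak passage with $\chi=0$.

We cover the initial lines by finitely many small cells and use a smooth partition of unity. On each cell we iterate \eqref{e:rec} a bounded number of times, inserting cut-offs around the successive images. Lemma~\ref{l:smooth} applies to $\Phi$. Lemma~\ref{l:shear}(i) applies to the weak shears, by (Hp 2) and (Hp 3). To obtain \eqref{e:flight} it thus suffices to find a chain of cones, independent of $N$ and $\eps$, such that the first is a neighbourhood of the vertical, each is mapped into the next, and the vertical is avoided wherever we evaluate $u$ or use Lemma~\ref{l:shear}. Then $K_1$ is chosen large in terms of these finitely many cones.

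A smooth cut-off at scale $A\eps$ about the grid lines, with $A$ large, splits $U$ into an outer and an inner part. By \eqref{e:scale} and Lemma~\ref{l:smooth}, multiplication by this cut-off is bounded uniformly in $\eps$.

\textbf{Step 2. The outer part.}
If $A$ is large, these flights meet the lenses only where $|z|/\eps$ is large. So we may cut off $\Lambda-\mathrm{id}$ near the axis of each lens. By Lemma~\ref{l:lens}(iii), the modified map is as $C^1$-close to the identity as we wish, and $\int_W|D^2\Lambda|\leq C$.

Consider a cell around a line which is not a grid line. By Lemma~\ref{l:horizon}, its flights meet a bounded number of rims and at most one core before a strong passage. In a cell around a grid line, the outer flights meet at most one core, and we stop the recursion at the second well.

Put $\varrho:=db/d\theta$, which is initially close to $0$. By \eqref{e:free}, free motion adds $\tau$ to $\varrho$, while a well adds $\chi'$ to $1/\varrho$. Since the discs are disjoint, $\tau$ is bounded below. In a rim $\chi'\geq0$, so $\varrho$ remains non-negative.

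Just before and just after a core we have $\tau\geq1.35$, because $(2-\frac1{16})^{1/2}$ and $(4-\frac{81}{100})^{1/2}$ both exceed this number. Hence $\varrho\geq1.3$ on arrival at a core. There $\chi'\leq-1.9$, so that $\varrho\in[-0.9,0]$ on leaving, and $\varrho\geq0.4$ at the next well. At every well, the incoming value of $\varrho$ therefore lies in a fixed compact subset of $(0,\infty)$. This provides the chain of cones.

\textbf{Step 3. The inner part away from the saddle.}
We pass to the coordinates $(\xi,\eta)$ and back; the two powers of $\eps$ in \eqref{e:scale} cancel. Only initial lines with $|\eta|>1$ are needed, so we also cut off smoothly to $\{|\eta|>\frac12\}$. Take cells as in Lemma~\ref{l:axial}(i), subdivided so that their images are small.

An image contained in $\{|\eta|<1\}$ requires only Lemma~\ref{l:smooth}. Any other image lies in $\{|\eta|>\frac12\}$, where $d\eta$ is a target and $\partial_\xi$ is a source. Now
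\[
DE(v)=v+\beta'\,d\eta(v)\,\partial_\xi,\qquad\beta'\geq0 .
\]
By induction and Lemma~\ref{l:axial}(ii), the image of the initial source is a non-negative combination of sources transported by the matrices $DP$, whatever the size of $\beta'$. Every later target is uniformly positive on these transported sources. Slight enlargements of the cones that they span therefore form the required chain.

The same argument, starting from $\mathcal Q$, bounds $U$ on the exit boxes. It remains to bound $U$ on the entrance boxes. There the cone is close to the closed positive quadrant, which $DP_0$ preserves.

\textbf{Step 4. The passage near the saddle.}
Near the origin $U=U\circ P^2$; the square accounts for the sign disregarded in Section~\ref{s:axial}. Let $U^+$ be the extension of $U$ from an exit box which is $2$-periodic in $s$, cut off smoothly in $h$. By Step 3 its norm, for a cone about $\partial_s$, is at most $C\|u\|_{\rm in}$. On each half $\{\pm h>0\}$ of an entrance box, with the corresponding exit box,
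\[
U(s,h)=U^+(s-\cT(h),h).
\]
On the interval $2^{-j-1}<\pm h<2^{-j}$, \eqref{e:time} shows that Lemma~\ref{l:shear}(ii) applies with $M\asymp2^{j(1+1/\alpha)}$. It gives a factor $C2^{-j/2}$ for $\|\cdot\|$ and a factor $C2^{-j}$ for $|\cdot|$. Summing over $j$ proves \eqref{e:flight}.

\textbf{Step 5. Dependence on $t$.}
For $U_t$, each use of \eqref{e:rec} carries a constant factor $e^{it\cdot a}$, where $a$ joins the two centres. A bounded number of steps thus contributes $O(|t|)$ to $U_t-U_0$. The extension $U_t^+$ is multiplied by a constant of the form $e^{iO(|t|)}$ over each period. On the part $|s|\leq C2^{j/\alpha}$, which corresponds to the $j$-th interval, $U_t^+-U_0^+$ therefore has norm at most $C\min(1,|t|2^{j/\alpha})\|u\|_{\rm in}$. Since $1<\alpha<2$,
\[
\sum_j2^{-j/2}\min(1,|t|2^{j/\alpha})\leq C|t|^{\alpha/2},\qquad\sum_j2^{-j}|t|2^{j/\alpha}\leq C|t| ,
\]
and \eqref{e:twist} follows.
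\end{proof}

\subsection{The spectral gap}

Let $\mathcal B$ be the Banach space obtained by completing, for $\|\cdot\|:=\|\cdot\|_{\rm in}$, the functions on $\Sigma$ of finite norm. It contains the smooth functions, and $u\mapsto\mu(vu)$ is continuous on it for every smooth $v$. A bounded function $v$ of $b$ alone satisfies $\|v\|\leq C\sup|v|$. Set $\cL_tu:=e^{it\cdot\psi}u\circ T$ and $\cL:=\cL_0$.

\begin{proposition}\label{p:gap}
For $N$ large and $\eps$ small there is $\vartheta<1$ such that $\|\cL^nu-\mu(u)\|\leq C\vartheta^n\|u\|$ for all $u\in\mathcal B$.
\end{proposition}

\begin{proof}
Let $\mathcal Ku:=1_Z\Pi U_0$. By (Hp 1), Lemma~\ref{l:shear}(iii) and \eqref{e:flight},
\begin{equation}\label{e:close}
\|\cL-\mathcal K\|\leq CN^{-1/2},\qquad\sup|\mathcal Ku|\leq C\|u\| .
\end{equation}
On functions of the type of well and of $b$, $\mathcal K$ is the Markov operator which chooses $\theta$ uniformly and then performs one flight. It preserves $\mu$.

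The convex hull of a large disc and an adjacent small disc meets no other disc and no lens. By \eqref{e:free}, the chain therefore goes from any state of one type to the states of the other type with a density bounded below. The same holds between neighbouring large wells for $b,b'\in[0.1,0.2]$. So $\mathcal K^4$ satisfies Doeblin's condition, uniformly in $N$ and $\eps$.

Hence there is $n_1$, independent of $N$ and $\eps$, with $\|\mathcal K^{n_1}\|\leq\frac14$ on $\ker\mu$. By \eqref{e:close}, $\|\cL^{n_1}\|\leq\frac12$ on $\ker\mu$ for $N$ large. Since $\cL$ preserves $\ker\mu$ and $\cL1=1$, the claim follows.
\end{proof}

\section{Convergence to the stable process}\label{s:limit}

All the parameters are now fixed, and constants may depend on them. We use the spectral method for stable laws as in \cite{AD}, and a chaining argument from \cite{Bi}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
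By Proposition~\ref{p:gap}, $T$ is mixing. Lemma~\ref{l:tail} then gives (i). For (ii), set $\Psi_n:=\sum_{j<n}\psi\circ T^j$.

\textbf{Step 1. Discrete time.}
By \eqref{e:twist} and Lemma~\ref{l:shear}, $\|\cL_t-\cL\|\leq C|t|^{\alpha/2}$. Integrating $U_t-U_0$ along vertical lines, we also get
\begin{equation}\label{e:mean}
|\mu((\cL_t-\cL)u)|\leq C|t|\,\|u\| .
\end{equation}
By perturbation of a simple isolated eigenvalue, for $t$ small we have $\cL_t^n=\lambda_t^n\Pi_t+O(\vartheta^n)$, after increasing $\vartheta<1$. The projection $\Pi_t$ has rank one and tends to $u\mapsto\mu(u)$. Its range is spanned by $u_t$, with $\mu(u_t)=1$ and $\|u_t-1\|\leq C|t|^{\alpha/2}$. Thus
\[
\lambda_t=\mu(e^{it\cdot\psi})+\mu\big((\cL_t-\cL)(u_t-1)\big)=1-c_0(|t_1|^\alpha+|t_2|^\alpha)+o(|t|^\alpha),
\]
by \eqref{e:char}, \eqref{e:mean} and $1+\alpha/2>\alpha$.

Under a smooth density $v$, the joint characteristic function of consecutive increments of $\Psi$ is $\mu(v\,\cL_{t^{(1)}}^{n_1}\cdots\cL_{t^{(r)}}^{n_r}1)$. Hence the finite-dimensional distributions of $n^{-1/\alpha}\Psi_{\lfloor n\cdot\rfloor}$ converge to those of $(L_1,L_2)$, with $c_0$ in place of $c$. By approximation, the same holds for every density in $L^1(\mu)$.

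\textbf{Step 2. Tightness of $n^{-1/\alpha}\max_{j\leq n}|\Psi_j|$.}
The spectral decomposition gives
\[
\|1-\cL_s^j1\|\leq C(j|s|^\alpha+|s|^{\alpha/2}),\qquad|\mu(u-\cL_t^ju)|\leq C(j|t|^\alpha+|t|)\|u\| .
\]
For the second bound, sum $\mu((\cL_t-\cL)\cL_t^iu)$ over $i<j$, using \eqref{e:mean} and $\mu((\cL_t-\cL)u_t)=\lambda_t-1$.

Let $X:=\Psi_j$ and $Y:=\Psi_j\circ T^j$. With $u=1-\cL_s^j1$ we have $\mu\big((1-e^{it\cdot X})(1-e^{is\cdot Y})\big)=\mu(u-\cL_t^ju)$. Averaging over $|t|,|s|\leq1/r$ gives, for $r$ large,
\begin{equation}\label{e:two}
\mu\big(\min(|X|,|Y|)>r\big)\leq C(jr^{-\alpha}+r^{-1})(jr^{-\alpha}+r^{-\alpha/2}).
\end{equation}
Let $n=2^L$. For $1\leq l\leq L$, consider the dyadic intervals of length $2^l$ in $[0,n]$. On each, take the smaller modulus of the increments of $\Psi$ over its two halves, and let $M_l$ be the maximum of these numbers. The value of $\Psi$ at each midpoint is within $M_l$ of its value at one endpoint. Hence
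\[
\max_{j\leq n}|\Psi_j|\leq|\Psi_n|+\sum_{l=1}^LM_l .
\]
Put $r_l:=An^{1/\alpha}(L-l+1)^{-2}$. By \eqref{e:two}, the probability that $M_l>r_l$ for some $l$ is at most
\[
C\sum_{l=1}^L\big(n2^lr_l^{-2\alpha}+n\,r_l^{-1-\alpha/2}\big)\leq CA^{-2\alpha}+o(1)\qquad\text{as }n\to\infty .
\]
Together with Step 1, this proves tightness.

\textbf{Step 3. Continuous time.}
The first strong passage has an absolutely continuous law on $\Sigma$. Let $n(t)$ be the number of complete flights from that passage up to time $t$, and let $\bar\tau$ be the mean of the roof. By the ergodic theorem, $n(t)/t\to1/\bar\tau$ almost surely. For each $\gamma>0$, with probability tending to one, $n(\lambda t)$ is then within $\gamma\lambda$ of $\lambda t/\bar\tau$. By stationarity and Step 2, the oscillation of $\Psi$ on this window is $O((\gamma\lambda)^{1/\alpha})$ in probability. Therefore
\[
\lambda^{-1/\alpha}\big(\Psi_{n(\lambda t)}-\Psi_{\lfloor\lambda t/\bar\tau\rfloor}\big)\to0\qquad\text{in probability.}
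\]
Finally, $|q(t)-q(0)-\Psi_{n(t)}|$ is bounded by a constant plus the values of $|\psi|$ for the flights in progress at times $0$ and $t$. These are values of one almost everywhere finite function along a flow which preserves a finite measure, so they are tight. Step 1 now gives (ii), with $c=c_0/\bar\tau$.
\end{proof}

\end{document}
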